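\documentclass{llncs}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage{algorithmic}
\floatname{algorithm}{Procedure}

\newcommand{\again}[3]{\medskip\noindent{\bf #1~#2.} \textit{#3}\medskip}
\newcommand{\Market}{\textsc{Market}}
\newcommand{\Queue}{\textsc{Queue}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\E}{\mathrm{E}}

\title{Beating Mix-and-Match for Every Number of Hospitals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
We study pairwise kidney exchange among $n$ hospitals, each of which may conceal patients and
match them in-house. In 2010, Ashlagi et al.~\cite{AFKP} gave a randomized strategyproof
$2$-approximation, Mix-and-Match, and guessed that the factor $2$ is unavoidable once there are
more than two hospitals. No better ratio has been known for any $n\ge 3$.
We prove that the guess fails for every $n$. For three hospitals we give a universally
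strategyproof mechanism with ratio $\frac{27}{14}$. For two hospitals we obtain $\frac53$, the
first ratio below $2$ for a universally strategyproof mechanism.\\
Our main result is a polynomial-time, universally strategyproof mechanism with ratio at most
$2-\frac{1}{33n}$ for any number of hospitals. Its sampling phase resembles the one that Bousquet, Norin
and Vetta~\cite{BNV14} used for impartial selection. An improvement of order $\frac1n$ is best
possible for mechanisms that split the hospitals into two sides in advance. We leave open whether
some other mechanism has a ratio bounded away from $2$ independently of $n$.
\end{abstract}

\section{Introduction}

Suppose several hospitals run a joint kidney exchange. Each has patients who come with a willing
but incompatible donor, and two such patient-donor pairs can swap donors if they are mutually
compatible. The organizer wants as many transplants as possible. A hospital, though, counts only
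its own patients, and it is free to keep some of them out of the pool and match them itself.
We would like a {\em strategyproof} mechanism, one under which this never pays.

The problem is modelled by a graph with a vertex for each patient-donor pair and an edge for each
possible swap. Every vertex belongs to one of $n$ hospitals. A mechanism sees the graph on the
reported vertices and outputs a matching. It is an {\em $\alpha$-approximation} if the expected
size of this matching is always at least $\frac1\alpha$ times the size of a maximum matching.
Incentives for hospitals were first examined by Roth, S\"onmez and \"Unver, and by Ashlagi and
Roth (see~\cite{AR14}). The worst-case study is due to Ashlagi, Fischer, Kash and
Procaccia~\cite{AFKP}.

Ashlagi et al.\ proved that no deterministic strategyproof mechanism has a ratio below $2$. They
also gave a randomized $2$-approximation called {\em Mix-and-Match}. It splits the hospitals at
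random into two sides and discards every edge between different hospitals on the same side. It then
picks a largest matching among those that contain a maximum matching inside each hospital.
In the conference version of their paper they offered the guess, which they called unfounded,
that for more than two hospitals no randomized mechanism can do better.

For two hospitals, Caragiannis, Filos-Ratsikas and Procaccia~\cite{CFP15} later gave a
$\frac32$-approximation that is strategyproof in expectation, and a lower bound of $\frac54$.
They also showed that a {\em universally} strategyproof mechanism, that is, a lottery over
deterministic strategyproof mechanisms, cannot beat $2$ if it always outputs a maximal matching.
For three or more hospitals, the ratio $2$ has stood. Esfandiari and Kortsarz~\cite{EK15} reduced
the variance of Mix-and-Match at the same ratio, and Blum and G\"olz~\cite{BG21} studied donation
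chains in a semi-random model.

Mix-and-Match loses a factor $2$ for two separate reasons. The first is a single edge between two
hospitals, which is discarded half of the time. This loss is easy to reduce slightly, as a split
into equal halves separates two given hospitals with probability at least $\frac12+\frac{1}{2n}$.
The second is a path $a,u,u',b$ in which $u$ and $u'$ belong to one hospital and $a$ and $b$ to
others. Any mechanism that keeps a maximum matching inside each hospital outputs only $uu'$,
however the hospitals are split. This is the real obstacle. To match $a$ and $b$ we must break a
hospital's own edge, and the lower bounds in~\cite{AFKP,CFP15} show that doing so invites
manipulation. We find a safe way to do it, and this already refutes the guess.

\begin{theorem}\label{thm:small}
There is a universally strategyproof $\frac53$-approximation for two hospitals, and a universally
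strategyproof $\frac{27}{14}$-approximation for three hospitals.
\end{theorem}

For two hospitals our ratio is larger than that of~\cite{CFP15}, but the incentive guarantee is
stronger. For three hospitals it is the first ratio below $2$ under either notion. In fact, the
factor $2$ can be beaten however many hospitals take part. We call the mechanism that does so the
{\em sampling mechanism}.

\begin{theorem}\label{thm:main}
For every $n\ge3$, the sampling mechanism is universally strategyproof, runs in polynomial time,
and is a $(2-\frac{1}{33n})$-approximation.
\end{theorem}

A similar idea appears in impartial selection, where voters elect one of their own number. The slicing
mechanism of Bousquet, Norin and Vetta~\cite{BNV14} starts by drawing a sample of voters. These
voters cannot win, so their votes can safely be used to guide the rest of the election.
(Random partitions were used in that problem earlier by Alon et al.~\cite{AFPT11}.)
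We likewise draw a sample of hospitals and fix their outcome at the start: the patients of a
sampled hospital who get matched are exactly those it would have matched alone. The hospital then
has nothing to gain by hiding, and it does not care {\em to whom} these patients are matched.
So we may break its edges and use them to connect patients of other hospitals. The
second reason for the loss is thus addressed, at a cost in discarded edges that the balanced split
can pay for.

Two ingredients are borrowed. Our market mechanism extends the deterministic mechanism
$\textsc{Match}_\Pi$ of~\cite{AFKP}. Beating a factor $2$ by finding augmenting paths of length
three is a standard device in streaming algorithms; see, for example,~\cite{KMM12}.

The gain in Theorem~\ref{thm:main} vanishes as $n$ grows. This is inherent in any mechanism that
chooses two sides before it reads the reports (Theorem~\ref{thm:tight}). So we refute the guess of
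Ashlagi et al.\ for each $n$, but we do not decide whether it holds in the limit.

\section{The Model}\label{sec:model}

We use the model of~\cite{AFKP}. The hospitals are $[n]=\{1,\dots,n\}$. An instance is a graph
$G=(V,E)$ together with a partition $V=V_1\cup\dots\cup V_n$. For $X\subseteq[n]$ we write
$V_X=\bigcup_{i\in X}V_i$. An edge is {\em internal} to hospital $i$ if both its ends are in $V_i$,
and {\em external} if its ends belong to different hospitals. For a matching $M$, let $V(M)$ be the
set of vertices it covers. The {\em utility} of hospital $i$ is $u_i(M)=|V(M)\cap V_i|$.

A deterministic mechanism $f$ maps each instance to a matching. Hospital $i$ may hide a set
$H\subseteq V_i$, in which case the mechanism outputs $M'=f(G-H)$. The hospital may then add to
$M'$ any matching of $G[V_i]$ that avoids $V(M')$. This {\em private} matching can use hidden
vertices as well as reported vertices that were left unmatched. We call the resulting matching a
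{\em deviation outcome} for $i$. The mechanism is {\em strategyproof} if
\[ u_i(f(G))\ \ge\ u_i(M'') \]
for every instance $G$, every hospital $i$, and every deviation outcome $M''$ for $i$.

A randomized mechanism is {\em universally strategyproof} if it draws a deterministic strategyproof
mechanism from a distribution that does not depend on the reports. Such a mechanism is also
strategyproof in expectation. It is an $\alpha$-approximation if $\alpha\cdot\E[|f(G)|]\ge\opt$ for
every $G$, where $\opt$ is the size of a maximum matching of $G$.

Vertices carry names from a fixed ordered set, and we use the names to break ties. Let $\mu_i$ be a
maximum matching of $G[V_i]$, chosen by a fixed rule that looks only at $G[V_i]$. We write
\[ \nu_i=|\mu_i|,\qquad \mu=\bigcup_{i\in[n]}\mu_i,\qquad N=|\mu|. \]
To {\em switch} a matching $M$ along an alternating path or cycle $C$ is to replace it by the
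symmetric difference $M\triangle C$.

\section{The Market and Queue Mechanisms}\label{sec:blocks}

In this section we describe two deterministic mechanisms, show that they are strategyproof, and
combine them to prove Theorem~\ref{thm:small}. Both take as a parameter a set $P\subseteq[n]$ of
{\em providers}, which will be our sample. Put $K=\bigcup_{p\in P}\mu_p$. For each edge of $K$, the
end with the smaller name is its {\em tail} and the other end is its {\em head}.
Both mechanisms cover every vertex of $V(K)$, and no other vertex of a provider. This is enough to
keep the providers honest.

\begin{lemma}\label{lem:provider}
Suppose that, on every instance, the vertices of hospital $p$ covered by a deterministic mechanism
are exactly those of $V(\mu_p)$. Then $p$ cannot gain by hiding vertices.
\end{lemma}
\begin{proof}
A truthful report gives utility $2\nu_p$. In a deviation outcome, the covered vertices of $V_p$ are
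those of two vertex-disjoint matchings of $G[V_p]$: the one chosen by the fixed rule in the reported
graph, and the private one. Their union is a matching of $G[V_p]$, so it covers at most $2\nu_p$
vertices. \qed
\end{proof}

The {\em market mechanism} is given a partition $(L,R,P)$ of the hospitals. We call $L$ and $R$ the
{\em sides}. An edge between $V_L$ and $V_R$ is a {\em trade}. A {\em relay} on an edge
$uu'\in K$, with tail $u$ and head $u'$, is a pair of edges $au$ and $u'b$ with $a\in V_L$ and
$b\in V_R$. A matching is {\em admissible} if it consists of
\begin{itemize}
\item a maximum matching of $G[V_i]$, for each $i\in L\cup R$;
\item for each edge of $K$, either the edge itself or a relay on it; and
\item any number of trades.
\end{itemize}
For instance, $\mu$ is admissible. The mechanism is stated in Procedure~\ref{alg:market}.
When $P=\emptyset$ it is essentially the mechanism $\textsc{Match}_\Pi$ of~\cite{AFKP}.

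\begin{algorithm}[ht]
\caption{The Market Mechanism $\Market(L,R,P)$}
\label{alg:market}
\begin{algorithmic}
\STATE {\bf Input:} An instance $G$.
\STATE List the hospitals of $L\cup R$ as $i_1<i_2<\dots<i_k$.
\STATE Find an admissible matching $M$ for which $(u_{i_1}(M),\dots,u_{i_k}(M))$ is
lexicographically largest, breaking ties by a fixed rule.
\STATE {\bf output} $M$
\end{algorithmic}
\end{algorithm}

Each trade or relay covers one vertex on each side and adds one edge to the total. Hence an
admissible matching $M$ with $t$ trades and relays in all satisfies
\begin{equation}\label{eq:balance}
|M|=N+t,\qquad \sum_{i\in X}u_i(M)=2\sum_{i\in X}\nu_i+t\quad\text{for } X\in\{L,R\}.
\end{equation}
This balance between the sides restricts how two admissible matchings can differ.

\begin{lemma}\label{lem:exchange}
Let $M$ and $M'$ be admissible and let $C$ be a component of $M\triangle M'$. Then $M\triangle C$
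is admissible. Moreover, if $C$ is a path, then switching $M$ along $C$ covers one new vertex on
each side, or uncovers one vertex on each side, or covers one vertex and uncovers another on the
same side. No other vertex changes status.
\end{lemma}
\begin{proof} See Appendix. \qed
\end{proof}

\begin{lemma}\label{lem:prefix}
Let $M$ be the output of the market mechanism. For each side $X$ and each $0\le k\le n$, the
matching $M$ maximizes $\sum_{i\in X\cap[k]}u_i$ over all admissible matchings. In particular, $M$
is a largest admissible matching.
\end{lemma}
\begin{proof}
Suppose an admissible matching $M'$ has a larger sum. The difference between the two sums is the
total of the changes caused by switching $M$ along the individual components of $M\triangle M'$.
So some component $C$ causes a positive change. By Lemma~\ref{lem:exchange}, switching along $C$
covers a new vertex of some $i\in X\cap[k]$, and it either uncovers nothing or uncovers a single
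vertex of a hospital in $X\setminus[k]$. In both cases $M\triangle C$ is admissible and
lexicographically better than $M$, a contradiction. The last statement follows by taking $k=n$
in~(\ref{eq:balance}). \qed
\end{proof}

\begin{lemma}\label{lem:market-sp}
The market mechanism is strategyproof.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:provider} deals with the providers, so take a hospital $i$ on a side $X$. To
{\em cancel} a trade is to delete it. To cancel a relay is to delete its two edges and restore the
edge of $K$. Define
\[ \Phi(M)=\sum_{l\in X,\ l<i}u_l(M). \]
Cancelling a trade or relay at a vertex of $V_i$ affects the utilities only of $i$ and of a
hospital on the opposite side. So it does not change $\Phi$.

Let $M$ be the output on $G$. Let $M'$ be the output when $i$ hides a set $H$, and let
$M''\supseteq M'$ be a deviation outcome. Note that $K$ is the same in both runs.

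We first claim that $\Phi(M')\ge\Phi(M)$. In $M$, cancel every trade and relay at $V_i$, and replace
the internal edges of $i$ by a maximum matching of $G[V_i\setminus H]$. The result is admissible
for $G-H$ and has the same value of $\Phi$ as $M$. The claim follows from Lemma~\ref{lem:prefix}
applied to $G-H$.

Next we repair $M''$. It satisfies every requirement of admissibility for $G$, except that its set
$I$ of edges internal to $i$ may not be a maximum matching of $G[V_i]$. If it is not, take an
$I$-augmenting path in $G[V_i]$. Cancel any trade or relay at either end of this path, and switch
along the path. Afterwards both ends are covered, so no vertex of $V_i$ has been lost, and $\Phi$
is unchanged. Repeating this gives a matching $\hat M$, admissible for $G$, with
$u_i(\hat M)\ge u_i(M'')$ and $\Phi(\hat M)=\Phi(M')$. By Lemma~\ref{lem:prefix} with $k=i$,
\[ u_i(M)+\Phi(M)\ \ge\ u_i(\hat M)+\Phi(\hat M)\ \ge\ u_i(M'')+\Phi(M). \]
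Thus $u_i(M)\ge u_i(M'')$. \qed
\end{proof}

A relay joins two different hospitals, so the market is of no help on a path $a,u,u',b$ whose ends
belong to the same hospital. For such paths we use the {\em queue mechanism}. It is given disjoint
sets $P$ and $Q$ of hospitals. The hospitals of $Q$ take turns, and each one breaks whichever of the
remaining edges of $K$ serve it best; see Procedure~\ref{alg:queue}.

\begin{algorithm}[ht]
\caption{The Queue Mechanism $\Queue(P,Q)$}
\label{alg:queue}
\begin{algorithmic}
\STATE {\bf Input:} An instance $G$.
\STATE $M\gets\mu$
\FOR{each $j\in Q$, in increasing order}
\STATE $K_j\gets K\cap M$
\STATE Let $G_j$ be the graph on $V_j\cup V(K_j)$ consisting of $K_j$, the internal edges of $j$,
and the edges of $G$ between $V_j$ and $V(K_j)$.
\STATE Find a largest matching $M_j$ of $G_j$ among those that cover $V(K_j)$, breaking ties by a
fixed rule that looks only at $G_j$.
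\STATE $M\gets (M\setminus(\mu_j\cup K_j))\cup M_j$
\ENDFOR
\STATE {\bf output} $M$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:queue-sp}
The queue mechanism is strategyproof.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:provider} applies to every hospital outside $Q$. Take $j\in Q$. The set $K_j$ is
determined before the report of $j$ is consulted, and later turns do not touch $V_j$. A matching of
$G_j$ of size $s$ that covers $V(K_j)$ covers exactly $2s-2|K_j|$ vertices of $V_j$. So a truthful
report gives $j$ the largest utility available from any such matching. After a deviation, the
matching chosen at the turn of $j$, together with the private matching, is again a matching of the
true graph $G_j$ that covers $V(K_j)$. \qed
\end{proof}

We turn to the size of the output. Fix a maximum matching $M^*$ of $G$. The components of
$M^*\triangle\mu$ with more edges of $M^*$ than of $\mu$ are vertex-disjoint $\mu$-augmenting
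paths. There are exactly $\opt-N$ of them, since no component can have more edges of $\mu$ than of
$M^*$. Each contains an external edge, because every $\mu_i$ is maximum in $G[V_i]$. We sort these
paths into four kinds.
\begin{itemize}
\item A {\em direct path} has exactly one external edge. Let there be $D$ of these.
\item A {\em relay path} has the form $a,u,u',b$, where $au$ and $u'b$ are external and $a$ and $b$
belong to different hospitals. Let there be $S_1$ of these.
\item A {\em return path} has the same form, except that $a$ and $b$ belong to the same hospital.
Let there be $S_2$ of these.
\item Every other path has length at least five. Let there be $\Lambda$ of these.
\end{itemize}
A relay or return path contains one edge of $\mu$, its {\em middle edge}, and a path of the last
kind contains at least two. Consequently,
\begin{equation}\label{eq:decomp}
\opt=N+D+S_1+S_2+\Lambda,\qquad\quad N\ \ge\ S_1+S_2+2\Lambda.
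\end{equation}
It follows that we need slightly more than half of the direct paths, but only a small fraction of
the relay and return paths.

\begin{lemma}\label{lem:account}
Let $\eta,b\ge0$ satisfy $3\eta+2b\le\frac12$. Suppose that on every instance the output $M$ of a
mechanism satisfies
\[ \E[|M|]\ \ge\ (1-b)N+\left(\tfrac12+\eta\right)D+(2\eta+b)(S_1+S_2). \]
Then the mechanism is a $\frac{2}{1+2\eta}$-approximation.
\end{lemma}
\begin{proof}
By the inequality in~(\ref{eq:decomp}),
\[ (1-b)N\ \ge\ \left(\tfrac12+\eta\right)N+\left(\tfrac12-\eta-b\right)(S_1+S_2+2\Lambda). \]
After this substitution, $N$, $D$, $S_1$ and $S_2$ all have coefficient $\frac12+\eta$. The
coefficient of $\Lambda$ is $1-2\eta-2b\ge\frac12+\eta$. Hence
$\E[|M|]\ge(\frac12+\eta)\cdot\opt$. \qed
\end{proof}

Say that $(L,R,P)$ {\em captures} a direct path if its external edge joins $V_L$ to $V_R$. Say that
it captures a relay path if the middle edge is in $K$ and the two external edges form a relay on it.

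\begin{lemma}\label{lem:market-size}
If $(L,R,P)$ captures $c$ paths, then $\Market(L,R,P)$ outputs at least $N+c$ edges.
\end{lemma}
\begin{proof}
Switch $\mu$ along all the captured paths, which are vertex-disjoint. On a direct path the external
edge belongs to $M^*$. Deleting it leaves two alternating paths of even length, each inside a single
hospital. So the switch adds a trade and preserves the number of internal edges of every hospital.
On a relay path the switch replaces an edge of $K$ by a relay. The result is an admissible matching
of size $N+c$, and Lemma~\ref{lem:prefix} applies. \qed
\end{proof}

In the queue mechanism, let $g_j=|M_j|-|K_j|-\nu_j$ be the number of edges gained at the turn of
$j\in Q$, and let $w_j=|K_j\setminus M_j|$ be the number of edges of $K$ that $j$ breaks. The
output has $N+\sum_{j\in Q}g_j$ edges.

\begin{lemma}\label{lem:queue-size}
Let $j\in Q$. Then $g_j$ is at least the number of return paths with ends in $V_j$ and middle edge
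in $K_j$. Furthermore, $w_j\le g_j+\nu_j$.
\end{lemma}
\begin{proof}
Switching $\mu_j\cup K_j$ along these return paths gives a matching of $G_j$ that covers $V(K_j)$.
This proves the first statement. For the second, observe that $M_j$ contains $|K_j|-w_j$ edges of
$K_j$ and $2w_j$ edges between $V_j$ and $V(K_j)$. So $|M_j|\ge|K_j|+w_j$. \qed
\end{proof}

For two or three hospitals, these lemmas are all we need.

\medskip\noindent\emph{Proof of Theorem~\ref{thm:small}.}
Both mechanisms below are lotteries over market and queue mechanisms. They are universally
strategyproof by Lemmas~\ref{lem:market-sp} and~\ref{lem:queue-sp}.

Let $n=2$. Run $\Market(\{1\},\{2\},\emptyset)$ with probability $\frac35$, and run each of
$\Queue(\{1\},\{2\})$ and $\Queue(\{2\},\{1\})$ with probability $\frac15$. A relay path involves
three hospitals, so $S_1=0$. By Lemmas~\ref{lem:market-size} and~\ref{lem:queue-size}, the expected
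size of the output is at least $N+\frac35D+\frac15S_2$. Lemma~\ref{lem:account} with
$\eta=\frac1{10}$ and $b=0$ gives the ratio $\frac53$.

Let $n=3$, and let $(i,j,k)$ be a uniformly random ordering of the hospitals. Run
$\Market(\{i\},\{j,k\},\emptyset)$ with probability $\frac23$, run $\Market(\{i\},\{j\},\{k\})$
with probability $\frac29$, and run $\Queue(\{j,k\},\{i\})$ with probability $\frac19$.
In the first case, a given direct path is captured with probability $\frac23$. In the second, a
given direct path is captured with probability $\frac13$, and a given relay path with probability
$\frac16$. In the third, a given return path has its ends in $V_i$ with probability $\frac13$, and
then its middle edge lies in $K=K_i$. So the expected size of the output is at least
\[ N+\left(\frac23\cdot\frac23+\frac29\cdot\frac13\right)D+\frac29\cdot\frac16\,S_1
+\frac19\cdot\frac13\,S_2\ =\ N+\frac{14}{27}D+\frac1{27}(S_1+S_2). \]
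Lemma~\ref{lem:account} with $\eta=\frac1{54}$ and $b=0$ gives the ratio $\frac{27}{14}$. \qed

\section{The Sampling Mechanism}\label{sec:main}

We now allow any number of hospitals and prove our main result.

\again{Theorem}{\ref{thm:main}}{For every $n\ge3$, the sampling mechanism is universally
strategyproof, runs in polynomial time, and is a $(2-\frac{1}{33n})$-approximation.}

The mechanism is stated in Procedure~\ref{alg:sample}. We have chosen its constants to keep the
arithmetic simple.

\begin{algorithm}[t]
\caption{The Sampling Mechanism}
\label{alg:sample}
\begin{algorithmic}
\STATE {\bf SAMPLING PHASE}
\STATE Let $p_1=\frac{8}{65}$, $p_2=\frac{36}{65n}$ and $p_0=1-p_1-p_2$.
\STATE Choose a mode $r\in\{0,1,2\}$, where mode $r$ has probability $p_r$.
\STATE {\scriptsize [Mode 0]}\ \ $P\gets\emptyset$.
\STATE {\scriptsize [Mode 1]}\ \ $P\gets\{p\}$ for a uniformly random hospital $p$.
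\STATE {\scriptsize [Mode 2]}\ \ Put each hospital in $P$ independently with probability $\frac23$.
\STATE \
\STATE {\bf MARKET PHASE} (modes 0 and 1)
\STATE Split $[n]\setminus P$ uniformly at random into two parts whose sizes differ by at most one.
\STATE Toss a fair coin to decide which part is $L$ and which is $R$.
\STATE {\bf output} $\Market(L,R,P)$
\STATE \
\STATE {\bf QUEUE PHASE} (mode 2)
\STATE Put each hospital of $[n]\setminus P$ in $Q$ independently with probability $\frac13$.
\STATE {\bf output} $\Queue(P,Q)$
\end{algorithmic}
\end{algorithm}

Each mode has its own purpose. Mode 0 captures slightly more than half of the direct paths, and its
surplus pays for the other two. Mode 1 gives up the direct paths of one hospital in order to capture
relay paths. Mode 2 gives up all direct paths in order to collect return paths, so we can afford it
only with probability of order $\frac1n$. It must therefore collect a constant fraction of them.
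A queue holding a single hospital, as in Theorem~\ref{thm:small}, would guarantee only a fraction
$\frac1n$.

\subsection{Analysis of the Sampling Phase}

Let $m$ be the largest odd integer that is at most $n$.

\begin{lemma}\label{lem:sides}
Two given hospitals are placed on opposite sides with probability $\frac12+\frac1{2m}$ in mode 0,
and with probability $\frac12-\frac1{2m}$ in mode 1. In mode 1, for any three distinct hospitals
$x,y,z$, the probability that $x\in L$, $y\in R$ and $P=\{z\}$ is at least $\frac1{4n}$.
\end{lemma}
\begin{proof}
A balanced split of $k$ hospitals separates exactly $\lfloor k^2/4\rfloor$ pairs. By symmetry, the
first two probabilities are $\lfloor n^2/4\rfloor/\binom n2$ and
$\lfloor (n-1)^2/4\rfloor/\binom n2$. For odd $n$ these equal $\frac{n+1}{2n}$ and
$\frac{n-1}{2n}$. For even $n$ they equal $\frac{n}{2(n-1)}$ and $\frac{n-2}{2(n-1)}$. These are the
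stated values.

For the last statement, $P=\{z\}$ with probability $\frac1n$. Given this, $x$ and $y$ are separated
with probability $\lfloor (n-1)^2/4\rfloor/\binom{n-1}2\ge\frac12$. The coin then puts $x$ in $L$
with probability $\frac12$. \qed
\end{proof}

\subsection{Analysis of the Market Phase}

Write $A_r$ for the expected size of the output, given that mode $r$ is chosen.

\begin{lemma}\label{lem:modes01}
We have
\[ A_0\ \ge\ N+\left(\frac12+\frac1{2m}\right)D,\qquad\quad
A_1\ \ge\ N+\left(\frac12-\frac1{2m}\right)D+\frac{S_1}{4n}. \]
\end{lemma}
\begin{proof}
A direct path is captured when the two hospitals that it meets are on opposite sides. Now take a
relay path $a,u,u',b$, written so that $u$ precedes $u'$ in the order of names. Let $x$, $y$ and
$z$ be the owners of $a$, $b$ and $u$ respectively. These three hospitals are distinct, and the path
is captured when $x\in L$, $y\in R$ and $z\in P$. The bounds follow from Lemmas~\ref{lem:sides}
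and~\ref{lem:market-size} by linearity of expectation. \qed
\end{proof}

\subsection{Analysis of the Queue Phase}

The difficulty in a long queue is waste. To keep a hospital honest we let it take its best option,
and this may be a long augmenting path that breaks many edges of $K$ for a gain of one. The
hospitals behind it then find their return paths destroyed. By Lemma~\ref{lem:queue-size}, however,
hospital $j$ wastes at most $\nu_j$ edges. Moreover, it breaks edges without knowing which of the
later hospitals are in the queue. This is why we admit each hospital only with probability
$\frac13$.

\begin{lemma}\label{lem:mode2}
We have $A_2\ge N+\frac{1}{18}S_2-\frac{1}{36}N$.
\end{lemma}
\begin{proof}
Condition on $P$, and let $W=[n]\setminus P$. Put $g_j=w_j=0$ for $j\in W\setminus Q$. For
$j\in W$, let $s_j$ be the number of return paths with ends in $V_j$ and middle edge in $K$. Let
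$c_j$ be the number of these paths whose middle edge is broken by a hospital $l\in Q$ with $l<j$.
By Lemma~\ref{lem:queue-size}, $g_j\ge s_j-c_j$ whenever $j\in Q$. The value of $c_j$ is determined
by $Q\cap[j-1]$, so it is independent of the event $j\in Q$. Therefore
\begin{equation}\label{eq:gain}
\E[g_j\mid P]\ \ge\ \frac13\left(s_j-\E[c_j\mid P]\right).
\end{equation}
Distinct return paths have distinct middle edges. Using Lemma~\ref{lem:queue-size} again,
\begin{equation}\label{eq:waste}
\sum_{j\in W}c_j\ \le\ \sum_{j\in Q}w_j\ \le\ \sum_{j\in Q}(g_j+\nu_j).
\end{equation}
Let $\gamma=\E[\sum_{j\in W}g_j\mid P]$. Summing~(\ref{eq:gain}) over $W$ and
applying~(\ref{eq:waste}) gives
\[ 3\gamma\ \ge\ \sum_{j\in W}s_j-\gamma-\frac13\sum_{j\in W}\nu_j, \]
and hence
\[ \gamma\ \ge\ \frac14\sum_{j\in W}s_j-\frac1{12}\sum_{j\in W}\nu_j. \]
It remains to average over $P$. A return path is counted in $\sum_{j\in W}s_j$ exactly when the
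owner of its middle edge is in $P$ and the owner of its ends is not. These are different hospitals,
so this happens with probability $\frac23\cdot\frac13=\frac29$. Also,
$\E[\sum_{j\in W}\nu_j]=\frac13N$. Thus
\[ A_2\ =\ N+\E[\gamma]\ \ge\ N+\frac14\cdot\frac29\,S_2-\frac1{12}\cdot\frac13\,N, \]
as required. \qed
\end{proof}

\medskip\noindent\emph{Proof of Theorem~\ref{thm:main}.}
All random choices are made without looking at the reports. So the mechanism is universally
strategyproof by Lemmas~\ref{lem:market-sp} and~\ref{lem:queue-sp}. The running time is verified in
the Appendix.

Put $\eta=\frac1{130n}$. We bound $p_0A_0+p_1A_1+p_2A_2$ using Lemmas~\ref{lem:modes01}
and~\ref{lem:mode2}. The coefficient of $N$ is $1-\frac{p_2}{36}=1-2\eta$. The coefficient of $S_1$
is $\frac{p_1}{4n}=4\eta$, and that of $S_2$ is $\frac{p_2}{18}=4\eta$. The coefficient of $D$ is
\begin{eqnarray*}
p_0\left(\frac12+\frac1{2m}\right)+p_1\left(\frac12-\frac1{2m}\right)
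&=& \frac{1-p_2}{2}+\frac{1-2p_1-p_2}{2m}\\
&\ge& \frac12-\frac{36}{130n}+\frac{37}{130n}\\
&=& \frac12+\eta.
\end{eqnarray*}
The inequality uses $m\le n$, and $1-2p_1-p_2\ge1-\frac{16}{65}-\frac{12}{65}=\frac{37}{65}$, which
holds because $n\ge3$. So Lemma~\ref{lem:account} applies with $b=2\eta$; its condition reads
$7\eta\le\frac12$. The approximation ratio is at most
\[ \frac{2}{1+2\eta}\ =\ 2-\frac{2}{65n+1}\ \le\ 2-\frac1{33n}. \]
This completes the proof. \qed

\medskip
The order of the improvement cannot be increased within this approach. Call a mechanism
{\em two-sided} if it draws disjoint sets $L,R\subseteq[n]$ before reading the reports, and every
external edge that it outputs either joins $V_L$ to $V_R$ or has an end in $V(\mu)$. Mix-and-Match
is two-sided. So are all of our mechanisms, taking $L=R=\emptyset$ for the queue.

\begin{theorem}\label{thm:tight}
No two-sided mechanism has an approximation ratio below $2-\frac2n$.
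\end{theorem}
\begin{proof}
Any choice of $L$ and $R$ separates at most $\lfloor n^2/4\rfloor$ pairs of hospitals. So some pair
is separated with probability at most $\lfloor n^2/4\rfloor/\binom n2\le\frac{n}{2(n-1)}$. Consider
the instance consisting of a single edge between these two hospitals. Here $\mu$ is empty, so the
edge is output only when the pair is separated. \qed
\end{proof}

Thus the best ratio of a strategyproof two-sided mechanism is $2-\Theta(\frac1n)$.

We end with a remark on general mechanisms. Our analysis reduces the question of a bound
independent of $n$ to a question about direct paths alone. Suppose that, for some fixed $\delta>0$
and every $n$, a strategyproof mechanism always outputs at least $N+(\frac12+\delta)D$ edges in
expectation. Placing each hospital in $L$, $R$ or $P$ uniformly and independently captures each
relay path with probability $\frac1{27}$, and mode 2 needs no change. Run each of these two with a
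small probability proportional to $\delta$, and the supposed mechanism otherwise.
Lemma~\ref{lem:account} then gives a ratio of $2-\Omega(\delta)$ for all $n$. We do not know whether
such a mechanism exists.

\section*{Appendix}

Here we prove Lemma~\ref{lem:exchange} and check the running time. Let $G^\circ$ be the subgraph of
$G$ whose edges are the internal edges of the hospitals in $L\cup R$, the trades, the edges of $K$,
the edges from $V_L$ to tails, and the edges from $V_R$ to heads. A matching is admissible exactly
when it lies in $G^\circ$, covers $V(K)$, and has $\nu_i$ edges internal to each $i\in L\cup R$.

\again{Lemma}{\ref{lem:exchange}}{Let $M$ and $M'$ be admissible and let $C$ be a component of
$M\triangle M'$. Then $M\triangle C$ is admissible. Moreover, if $C$ is a path, then switching $M$
along $C$ covers one new vertex on each side, or uncovers one vertex on each side, or covers one
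vertex and uncovers another on the same side. No other vertex changes status.}

\begin{proof}
The set $M\triangle C$ is a matching of $G^\circ$. It covers every vertex that is covered by both
$M$ and $M'$, and so it covers $V(K)$.

Take $i\in L\cup R$, and let $I$ and $I'$ be the sets of edges internal to $i$ in $M$ and $M'$. Both
are maximum matchings of $G[V_i]$. Hence every component of $I\triangle I'$ has as many edges of $I$
as of $I'$. Each such component is a connected subgraph of $M\triangle M'$, so it is either contained
in $C$ or disjoint from $C$. It follows that the switch preserves the number of edges internal to
$i$. Thus $M\triangle C$ is admissible.

Switching along a cycle changes the status of no vertex. Switching along a path changes the status
of its two ends and of no other vertex. Each end is covered by exactly one of $M$ and $M'$, so it is
not in $V(K)$ and must lie in $V_L\cup V_R$. By~(\ref{eq:balance}), the quantity
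$\sum_{i\in L}u_i-\sum_{i\in R}u_i$ is the same for $M$ and for $M\triangle C$. So ends on opposite
sides change in the same direction, and ends on the same side change in opposite directions. \qed
\end{proof}

Finally, we consider the running time. A maximum weight matching can be found in time polynomial in
the size of the graph and the bit length of the weights~\cite{Edm65}. For the market mechanism, put
$B=|V|+1$. Give each vertex of a hospital $i\in L\cup R$ weight $B^{n-i}$, and each vertex of $V(K)$
weight $B^n$. Let an edge of $G^\circ$ weigh the sum of the weights of its ends, plus $B^n$ if it is
internal to a hospital in $L\cup R$. The terms $B^{n-i}$ contribute less than $B^n$ in total, and an
admissible matching exists. So a maximum weight matching is admissible. Among admissible matchings
it maximizes $\sum_{i\in L\cup R}u_i\cdot B^{n-i}$, and this is the lexicographic order because
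every $u_i<B$. For the queue mechanism, we obtain $M_j$ by starting from $\mu_j\cup K_j$ and
augmenting in $G_j$ until the matching is maximum. Augmentation never uncovers a vertex, so $V(K_j)$
stays covered.

\end{document}
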